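\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equations of real forms without a rank condition]
{Fully nonlinear parabolic equations of real $(p,p)$ forms without a rank condition}
\author{Claude}
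\date{Autonomous unpublished manuscript}

\begin{abstract}
George and Guan studied fully nonlinear flows of real $(p,p)$ forms on compact Hermitian manifolds under a rank condition, which for $\sigma_k$ means $k\le\binom{n-1}{p-1}$. We remove this condition for a class of gradient terms that includes all affine ones. The flow exists for all time, and it converges whenever the elliptic equation is solvable. For $\log\sigma_k$ it converges in the whole range $1\le k\le\binom np$. In particular, every Aeppli class containing a positive definite $(p,p)$ form contains one with any prescribed volume form, up to scale. We also show that for unrestricted gradient terms the range $k\le\binom{n-1}{p-1}$ is optimal.

{\em Mathematics Subject Classification (MSC2020):} 35K55, 35B45, 53C55, 58J35.
\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Yau}, the volume form of a metric in a given K\"ahler class can be prescribed up to scale. Tosatti and Weinkove \cite{TW} solved the corresponding equation on Hermitian manifolds. Fu, Wang and Wu \cite{FWW} posed a similar problem for $(n-1,n-1)$ forms, and Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW} proved the Gauduchon conjecture by solving an equation in that bidegree with gradient terms. Parabolic proofs of these three existence theorems were given by Cao \cite{Cao}, Gill \cite{Gill} and Zheng \cite{Zheng}. General concave equations for $(1,1)$ forms were treated by Sz\'ekelyhidi \cite{Sz}, by Phong and T\^o \cite{PT} in the parabolic case, and by Huang and Zhang \cite{HZ} with linear gradient terms.

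Less is known in bidegree $(p,p)$ for $2\le p\le n-2$, where the equation cannot in general be written in terms of the eigenvalues of a $(1,1)$ form. George \cite{G1} solved the determinant equation on K\"ahler manifolds without gradient terms. George and Guan \cite{GG} allowed Hermitian metrics and gradient terms, but imposed a rank condition which excludes the determinant. Our purpose is to remove that condition.

Let $(M^n,\omega)$ be a compact connected Hermitian manifold and $1\le p\le n-1$. Put
\[ N=\binom np,\qquad m=\binom{n-1}{p-1}=\frac{pN}{n}. \]
A real $(p,p)$ form $Z$ has eigenvalues $\Lambda(Z)\in\R^N$ with respect to $\omega^p$. Let $X(z,\zeta)$ be a real $(p,p)$ form at $z$ and $\psi(z,\zeta)$ a real number, both smooth in $(z,\zeta)\in TM$. Write $X[\phi]=X(z,\nabla\phi)$, $\psi[\phi]=\psi(z,\nabla\phi)$ and
\[ Z[\phi]=X[\phi]+\ddb\phi\wedge\omega^{p-1},\qquad F(Z)=f(\Lambda(Z)). \]
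We consider the flow of \cite{GG},
\begin{equation}\label{flow}
\phi_t=F(Z[\phi])-\psi[\phi],\qquad \phi(\cdot,0)=\phi_0\in C^\infty(M),
\end{equation}
and the elliptic equation for a function $\varphi$ and a constant $b$,
\begin{equation}\label{ell}
F(Z[\varphi])=\psi[\varphi]+b.
\end{equation}

As in \cite{CNS}, $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\subsetneq\R^N$ containing the positive orthant. A function $\phi$ is \emph{admissible} if $\Lambda(Z[\phi])\in\Gamma$ everywhere. With $f_i=\partial f/\partial\Lambda_i$, we assume that in $\Gamma$
\begin{gather}
f_i\ge0,\ \text{and fewer than $m$ of the $f_i$ vanish at any point},\label{f1}\\
f\ \text{is concave},\label{f2}\\
\sum f_i\Lambda_i\ge-C_0\sum f_i\quad\text{for a constant }C_0\ge 0.\label{f3}
\end{gather}
The second half of \eqref{f1} only serves to make \eqref{flow} parabolic. In \cite{GG} this comes from the rank condition.

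Let $\one=(1,\dots,1)\in\R^N$, and let $\one_m=(1,\dots,1,0,\dots,0)$ have $m$ entries equal to $1$. The rank condition of \cite{GG} is equivalent to
\begin{equation}\label{rank}
\one_m\in\Gamma;
\end{equation}
see Remark~\ref{rem-rank}. It makes the linearized operator uniformly elliptic up to a scalar factor. For the elementary symmetric function $\sigma_k$ on the G{\aa}rding cone $\Gamma_k$ it says that $k\le m$.

The main geometric example in \cite{GG} is
\begin{equation}\label{aeppli}
Z[\phi]=\Omega_\phi:=\Omega+\partial\alpha+\bar\partial\bar\alpha,\qquad
\alpha=\tfrac12\sqrt{-1}\,\bar\partial\phi\wedge\omega^{p-1},
\end{equation}
for a fixed real $(p,p)$ form $\Omega$. Here $X$ is affine in $\zeta$. If $\partial\bar\partial\Omega=0$, then $\Omega_\phi$ lies in the Aeppli class of $\Omega$.

We begin with the most important case of our result. Denote by $h_0$ and $h_1$ the minimum and maximum over $M$ of $F(Z[\phi_0])-\psi[\phi_0]$.

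\begin{theorem}\label{thm-k}
Let $1\le k\le N$, let $X$ be affine in $\zeta$, let $\psi\in C^\infty(M)$, and let $\phi_0$ be $\Gamma_k$-admissible. For $f=\log\sigma_k$, problem \eqref{flow} has a smooth admissible solution for all $t\ge0$, and there is a constant $b$ such that $\phi-bt$ converges in $C^\infty(M)$ to an admissible solution of \eqref{ell}. The same holds for $f=\sigma_k^{1/k}$ if $\min\psi+h_0>0$.
\end{theorem}

Call $\Omega$ \emph{positive definite} if all its eigenvalues are positive. It then has a volume form $dV_\Omega=\sigma_N(\Lambda(\Omega))^{1/m}\omega^n/n!$, which does not depend on $\omega$ \cite{G1}. Taking $k=N$ and $\phi_0=0$ gives a Calabi--Yau theorem in every bidegree $(p,p)$.

\begin{corollary}\label{cor}
Let $\Omega$ be a positive definite $(p,p)$ form and $dV$ a smooth positive volume form on $M$. There are a unique constant $b$ and a function $\varphi\in C^\infty(M)$, unique up to adding a constant, such that the form $\Omega_\varphi$ in \eqref{aeppli} is positive definite and $dV_{\Omega_\varphi}=\exp(b)\,dV$.
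\end{corollary}

This is the theorem of \cite{TW} for $p=1$, of \cite{STW} for $p=n-1$, and of \cite{G1} when $\omega$ is K\"ahler. A paper on a generalized Gauduchon conjecture for $(p,p)$ forms is listed as in preparation in \cite{G2}; we have not seen it.

We turn to general $f$ and nonlinear gradient terms. Assume that, in the charts of a finite atlas,
\begin{equation}\label{growth}
|\partial_z^i\partial_\zeta^jX|+|\partial_z^i\partial_\zeta^j\psi|\le C(1+|\zeta|)^{1-j},\qquad i+j\le2.
\end{equation}
For a unit vector $e\in T_zM$, let $\omega_e$ be the pullback of $\omega$ under the orthogonal projection onto the complex line through $e$. The form $P_e=p\,\omega_e\wedge\omega^{p-1}$ has eigenvalues $\one_m$. We replace the rank condition by the following: there is a constant $\Theta\ge0$ such that
\begin{equation}\label{R}
dF_Z\big(X_{\zeta\zeta}(e,e)-\Theta P_e\big)\le\psi_{\zeta\zeta}(e,e)
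\end{equation}
for all $(z,\zeta)$, all unit $e\in T_zM$, and all $Z$ at $z$ with $\Lambda(Z)\in\Gamma$.

This is a relative of the Ma--Trudinger--Wang condition \cite{MTW}. It holds for every $f$ when $X$ is concave in $\zeta$, as a Hermitian matrix, and $\psi$ is convex in $\zeta$. Under \eqref{rank} and \eqref{growth} it holds for every $X$ if $\psi$ is convex in $\zeta$, and for every $X$ and $\psi$ if $\inf_\Gamma\sum f_i>0$.

The values of $f$ must also stay inside its range along the flow. Let $\sup_{\partial\Gamma}f$ be the supremum of the upper limits of $f$ at points of $\partial\Gamma$. We require that
\begin{gather}
\psi+h_0>\sup_{\partial\Gamma}f\quad\text{on }TM,\label{H1}\\
\text{for each }\ve>0,\quad \max_{|\zeta|\le s}\psi+h_1<f(\ve s^2\one)\quad\text{for all large }s.\label{H2}
\end{gather}
If $\psi=\psi(z)$, then \eqref{H2} says that $\psi+h_1<\sup_\Gamma f$, and both conditions are automatic for $f=\log\sigma_k$.

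Finally, in the spirit of \cite{Guan,Sz}, call an admissible $\ul u\in C^\infty(M)$ a \emph{subsolution at level $c$} if
\begin{equation}\label{sub}
\lim_{s\to\infty}F(Z[\ul u]+sP_e)>\psi[\ul u]+c\quad\text{for all unit vectors }e\in TM.
\end{equation}

\begin{theorem}\label{thm-main}
Assume \eqref{f1}--\eqref{f3}, \eqref{growth} and \eqref{R}. Let $\phi_0$ be admissible and satisfy \eqref{H1} and \eqref{H2}.

{\rm(a)} Problem \eqref{flow} has a unique admissible solution $\phi\in C^\infty(M\times[0,\infty))$.

{\rm(b)} If \eqref{ell} has a smooth admissible solution for some $b$, then $\phi-bt$ converges exponentially in $C^\infty(M)$ to such a solution. The constant $b$ is unique, and the solution is unique up to adding a constant.

{\rm(c)} Equation \eqref{ell} has such a solution if there is a subsolution at level $h_1$. This is always the case if
\begin{equation}\label{U}
\lim_{s\to\infty}f(\ve\one+s\one_m)=\sup_\Gamma f\quad\text{for every }\ve>0.
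\end{equation}
\end{theorem}

Since $\sigma_k(\ve\one+s\one_m)$ is a polynomial in $s$ of degree $\min(k,m)$ with positive coefficients, Theorem~\ref{thm-k} and Corollary~\ref{cor} follow. Condition \eqref{U} also holds for $\log(\sigma_k/\sigma_l)$ when $l<\min(k,m)$. It holds as well for the functions $\log\varrho_k=\sum_{i_1<\dots<i_k}\log(\Lambda_{i_1}+\dots+\Lambda_{i_k})$ for all $k$, whereas \cite{GG} needs $k>N-m$.

One cannot simply delete the rank condition and put nothing in its place.

\begin{theorem}\label{thm-ex}
Let $f$ satisfy \eqref{f1}--\eqref{f3}, \eqref{U}, and $f>\sup_{\partial\Gamma}f$ in $\Gamma$. Suppose that $\one_m\notin\Gamma$. On a flat torus there is a smooth $X(z,\zeta)$, equal to $\omega^p$ for large $|\zeta|$, with the following property. For $\psi\equiv f(\one)$ and $\phi_0=0$, all hypotheses of Theorem~\ref{thm-main} except \eqref{R} hold, but \eqref{ell} has no admissible $C^2$ solution for any $b$.
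\end{theorem}

Thus, for $\sigma_k$, affine gradient terms are allowed for all $k$, while arbitrary $X$ satisfying \eqref{growth} are allowed exactly when $k\le m$.

\begin{remark}
Suppose that $\psi=\psi(z)$, $\sup_{\partial\Gamma}f=-\infty$ and $\sup_\Gamma f=\infty$, as for every $\log(\sigma_k/\sigma_l)$ with $l<k$. Under \eqref{f1}--\eqref{f3}, \eqref{growth} and \eqref{R}, equation \eqref{ell} is then solvable if and only if there are an admissible $\bar u\in C^\infty(M)$ and a subsolution at level $\max(F(Z[\bar u])-\psi)$. For sufficiency take $\phi_0=\bar u$; for necessity take both functions equal to the solution. For $(1,1)$ forms a criterion of this type is due to Guo and Song \cite{GS}.
\end{remark}

\begin{remark}
For $f=\sigma_k^{1/k}$ some restriction such as \eqref{H1} is unavoidable. Let $\omega$ be K\"ahler and $X=\omega^p$. The mean of $\sigma_1(\Lambda(Z[\varphi]))$ is $N$. By Maclaurin's inequality, an admissible solution of \eqref{ell} therefore forces the mean of $\psi-\min\psi$ to be less than $\binom Nk^{1/k}$. This applies also to $k\le m$, so such a restriction has to be understood in \cite[Theorems 1.2 and 1.3]{GG}.
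\end{remark}

\begin{remark}
Under \eqref{rank}, the paper \cite{GG} permits subquadratic growth in $\zeta$; we treat only the linear growth \eqref{growth}. We do not claim that \eqref{R} is necessary for each individual equation. In particular, we do not know whether convexity of $\psi$ in $\zeta$ is needed for $\sigma_k$ when $k>m$ and $X$ is affine.
\end{remark}

The main new step is the second order estimate. Following Chu, Tosatti and Weinkove \cite{CTW}, and later \cite{CM,CHZ,HZ}, we estimate the largest eigenvalue of the real Hessian. Those papers use the second derivative formula for a function of the eigenvalues of a $(1,1)$ form. We instead differentiate the equation in a rotating unitary frame and let the test vector rotate in the same way. The rotation is chosen from the gradient of the barrier, and the resulting third order terms cancel. Differentiating along symmetries is an old idea \cite{BT,CNS}; it was recently used in \cite{GMYZ} for real Hessian bounds on domains in $\C^n$. The lower order estimates adapt arguments of B{\l}ocki \cite{Bl}, Dinew and Ko{\l}odziej \cite{DK}, and Sz\'ekelyhidi \cite{Sz}.

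Section~\ref{PR} rewrites the equation and constructs a barrier. Section~\ref{S} contains the second order estimate. Section~\ref{G} gives the gradient estimate and long time existence, and Section~\ref{H} gives convergence. Theorem~\ref{thm-ex} is proved in Section~\ref{E}.

\section{The equation in terms of the real Hessian and ellipticity}\label{PR}

Let $J$ be the complex structure, $\ip{\cdot}{\cdot}=\omega(\cdot,J\cdot)$ the Riemannian metric, and $\nabla$ its \emph{Levi-Civita} connection. We view $\nabla^2\phi$ as a symmetric endomorphism of $TM$.

Regard $(TM,J)$ as a complex bundle and let $E=\Lambda^p_{\C}TM$. A real $(p,p)$ form is a Hermitian form on $E$. Using the metric $\omega^p$, we identify it with a self-adjoint endomorphism $Z$, whose eigenvalues are $\Lambda(Z)$. A complex linear endomorphism $B$ of $T_zM$ acts on $E_z$ by
\[ \widehat B(v_1\wedge\dots\wedge v_p)=\sum_j v_1\wedge\dots\wedge Bv_j\wedge\dots\wedge v_p. \]
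If a real $(1,1)$ form $\chi$ corresponds to the endomorphism $B$, then $\chi\wedge\omega^{p-1}$ corresponds to $\widehat B/p$, as one sees by diagonalizing $B$. In particular, $P_e$ is the orthogonal projection onto $e\wedge\Lambda^{p-1}_\C T_zM$.

For a real symmetric endomorphism $H$, put $H^J=\frac12(H-JHJ)$ and $\cD(H)=\widehat{H^J}/p$. The form $\ddb\phi$ corresponds to $(\nabla^2\phi)^J$ plus a term linear in $\nabla\phi$, which comes from $\nabla J$. Hence
\begin{equation}\label{ZY}
Z[\phi]=Y(z,\nabla\phi)+\cD(\nabla^2\phi),
\end{equation}
where $Y-X$ is linear in $\zeta$. Thus \eqref{growth} and \eqref{R} hold with $Y$ in place of $X$.

The map $\cD$ preserves order and is equivariant under complex linear isometries. For unit $e$,
\begin{equation}\label{D}
\cD(\Id)=\Id,\qquad \cD(e\otimes e)=\frac{P_e}{2p},\qquad \tr\cD(H)=\frac N{2n}\tr H.
\end{equation}
If $B$ is complex linear and skew-adjoint, with eigenvalues $\sqrt{-1}\,b_j$, then
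\begin{equation}\label{BB}
\widehat B^*\widehat B\le p^2\,\cD(B^TB),
\end{equation}
because $(\sum_{j\in I}b_j)^2\le p\sum_{j\in I}b_j^2$ when $|I|=p$. Since $\Gamma\subset\{\sum\Lambda_i>0\}$, every admissible function satisfies
\begin{equation}\label{lap}
\Delta\phi\ge-C(1+|\nabla\phi|).
\end{equation}

The set $\cA=\{Z:\Lambda(Z)\in\Gamma\}$ is an open convex cone. It is standard \cite{CNS} that $F$ is smooth and concave on $\cA$, and that $dF_Z(W)=\tr(F'W)$, where $F'\ge0$ has eigenvalues $f_i$.

\begin{lemma}\label{mono}
If $Z\in\cA$ and $W\in\overline\cA$, then $F(Z+W)\ge F(Z)$ and $dF_Z(W)\ge0$.
\end{lemma}

\begin{proof}
By continuity we may take $W\in\cA$. For large $s$ the point $\Lambda=s\Lambda(W)-C_0\one$ lies in $\Gamma$, and \eqref{f3} gives $s\frac{d}{ds}f(\Lambda)=\sum f_i(\Lambda_i+C_0)\ge0$. So $F(sW)\ge f(\Lambda)$ is bounded below as $s\to\infty$. Now let $s\to\infty$ in
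\[ F(Z+W)\ge\frac{s-1}{s}F\Big(\frac{sZ}{s-1}\Big)+\frac1sF(sW). \]
The second assertion follows from the first.
\end{proof}

\begin{remark}\label{rem-rank}
Let $\sup_{\partial\Gamma}f<\sigma<\sup_\Gamma f$. The rank condition of \cite{GG} asks that each supporting normal $\nu$ of the tangent cone at infinity $\mathcal C_\sigma^+\supset\{f>\sigma\}$ have fewer than $m$ zero entries. By Lemma~\ref{mono}, the inner normal $\nu$ pairs positively with every point of $\Gamma$. Applying this to the permutations of $\one_m$ shows that \eqref{rank} implies the rank condition.

Conversely, by \cite[Lemma 2.9]{GG} the rank condition gives $Df\cdot(\one_m-c\one)\ge0$ on $\{f=\sigma\}$ for some $c>0$. The closed convex set $\{f\ge\sigma\}\subset\Gamma$ then contains a ray in the direction $\one_m-c\one$. So this vector lies in $\overline\Gamma$, and \eqref{rank} holds.

Under \eqref{rank}, Lemma~\ref{mono} gives $dF_Z(P_e)\ge c\sum f_i$. This justifies the comments after \eqref{R}.
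\end{remark}

From now until Section~\ref{E} we assume the hypotheses of Theorem~\ref{thm-main}. Let $\phi$ be a smooth admissible solution of \eqref{flow}. At a given point write $Z=Z[\phi]$, $\dot F=dF_Z$ and $\cF=1+\sum f_i$. Define a symmetric endomorphism $G$ of $T_zM$ by $\tr(GH)=\dot F(\cD(H))$ for all symmetric $H$, and put $|y|_G^2=\ip{Gy}{y}$. Then $G$ commutes with $J$, $\tr G=\sum f_i$, and
\begin{equation}\label{Ge}
2p\,|e|_G^2=\dot F(P_e)>0\quad\text{for unit }e.
\end{equation}
The inequality holds by \eqref{f1}, since $\dot F(P_e)$ is at least the sum of the $m$ smallest $f_i$. So \eqref{flow} is parabolic and has a smooth admissible solution for a short time.

With $\dot F$ frozen, put $\ell(\zeta)=\dot F(Y(z,\zeta))-\psi(z,\zeta)$, and let $\beta$ be the gradient of $\ell$ at $\zeta=\nabla\phi$. By \eqref{growth}, \eqref{R} and \eqref{Ge},
\begin{equation}\label{ellb}
|\beta|\le C\cF,\qquad \ell_{\zeta\zeta}(y,y)\le2p\Theta|y|_G^2\quad\text{for all }\zeta,y.
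\end{equation}
The linearized operator is
\[ \cL u=\tr(G\nabla^2u)+\ip{\beta}{\nabla u}-u_t. \]
Since $\cL\phi_t=0$, the maximum principle gives
\begin{equation}\label{phit}
h_0\le\phi_t\le h_1.
\end{equation}

Let $\ul u$ be a subsolution at level $c$, and write $\ul Z=Z[\ul u]$. By compactness and monotonicity in $s$, there are $\delta,R>0$ such that $\ul Z-\delta\,\Id\in\cA$ and
\begin{equation}\label{sub2}
F(\ul Z-\delta\,\Id+RP_e)\ge\psi[\ul u]+c+\delta\quad\text{for all unit }e.
\end{equation}
By a \emph{barrier} we mean a function $v=\ul u-\phi+\mu(t)$, where $\mu$ is $C^1$ and $\mu'\le c$.

\begin{lemma}\label{barrier}
For every barrier $v$ and every unit vector $e$,
\[ \cL v\ge\delta\cF-2pR\,|e|_G^2-p\Theta|\nabla v|_G^2. \]
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{ellb} give $\ip{\beta}{\nabla v}\ge\ell(\nabla\ul u)-\ell(\nabla\phi)-p\Theta|\nabla v|_G^2$. Using \eqref{ZY} and \eqref{flow}, we obtain
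\[ \cL v\ge\dot F(\ul Z-Z)+F(Z)-\psi[\ul u]-c-p\Theta|\nabla v|_G^2. \]
By concavity,
\[ F(Z)+\dot F(\ul Z-Z)\ge F(\ul Z-\delta\,\Id+RP_e)+\delta\sum f_i-R\dot F(P_e). \]
Now apply \eqref{sub2} and \eqref{Ge}.
\end{proof}

\section{Second order estimates}\label{S}

We prove an estimate of Hou--Ma--Wu type \cite{HMW} for the full real Hessian.

\begin{theorem}\label{C2}
Let $\phi$ be a smooth admissible solution of \eqref{flow} on $M\times[0,T]$, and let $v$ be a barrier with $0\le v\le M_0$. Then
\[ |\nabla^2\phi|\le CK,\qquad K=1+\max_{M\times[0,T]}|\nabla\phi|^2, \]
where $C$ depends only on $M,\omega,p,X,\psi,\Theta,\phi_0,\ul u,\delta,R$ and $M_0$.
\end{theorem}

\begin{proof}
Until the last paragraph, the constants $C$ do not depend on $M_0$ or on the parameter $A$ introduced below. Write $H=\nabla^2\phi$. At the point considered, let $e_1,\dots,e_{2n}$ be an orthonormal basis of eigenvectors of $G$, with eigenvalues $G_i$. For an endomorphism $S$ put $\|S\|_G^2=\sum G_i|Se_i|^2$. We often use the inequality $\sum G_i|Se_i|\le\cF^{1/2}\|S\|_G$.

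\medskip
\emph{Step 1. The equation in a rotating frame.}
Fix a point $(z,t)$, a unit vector $e\in T_zM$, and a complex linear skew-adjoint endomorphism $B$ of $T_zM$. Let $\gamma(s)=\exp_z(se)$. Let $\tau_s$ and $\tau_s^c$ be the parallel transports along $\gamma$ for the Levi-Civita and Chern connections. Then $\tau_s^c\exp(sB)$ is a complex linear isometry. Put $U(s)=\tau_s^{-1}\tau_s^c\exp(sB)$. We have $U(0)=\Id$ and
\begin{equation}\label{Uder}
S:=U'(0)=B_0+B,\qquad U''(0)=B_1+2B_0B+B^2,
\end{equation}
where $B_0$ and $B_1$, the first two derivatives of $\tau_s^{-1}\tau_s^c$, are bounded by $C$.

Let $H(s)$ and $\zeta(s)$ be the pullbacks of $H$ and $\nabla\phi$ by $\tau_s$. Let $Y(s)$ be the pullback of $Y(\gamma(s),\nabla\phi)$ by $\tau_s^c$, and let $\psi(s)=\psi[\phi](\gamma(s))$. Primes denote derivatives at $s=0$. Then $\zeta'=He$ and $\zeta''=(\nabla_eH)e$. We can write $Y(s)=\tilde Y(s,\zeta(s))$, and \eqref{growth} gives at $s=0$
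\begin{equation}\label{Yb}
|\tilde Y|+|\tilde Y_s|+|\tilde Y_{ss}|\le C\sqrt K,\qquad |\tilde Y_\zeta|+|\tilde Y_{s\zeta}|\le C.
\end{equation}
The same bounds hold for $\psi$. By equivariance of $\cD$, the pullback of $Z[\phi]$ by $\tau_s^c\exp(sB)$ is
\begin{equation}\label{Zs}
Z(s)=\exp(-s\widehat B)\,Y(s)\exp(s\widehat B)+\cD\big(U(s)^TH(s)U(s)\big).
\end{equation}
Pulling back does not change eigenvalues, so
\begin{equation}\label{eqs}
F(Z(s))=\phi_t(\gamma(s))+\psi(s).
\end{equation}

First take $B=0$ and differentiate \eqref{eqs} once. This gives
\[ \sum G_i\ip{(\nabla_eH)e_i}{e_i}+\ip{\beta}{He}-\nabla_e\phi_t
=-2\sum G_i\ip{He_i}{B_0e_i}+O(\sqrt K\cF). \]
Choose $e$ parallel to $\nabla\phi$. Commuting third derivatives costs $O(\sqrt K)$, so
\begin{equation}\label{Lgrad}
\cL|\nabla\phi|^2\ge2\|H\|_G^2-C\sqrt K\cF^{1/2}\|H\|_G-CK\cF\ge\|H\|_G^2-CK\cF.
\end{equation}

\medskip
\emph{Step 2. The test function.}
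For a constant $A\ge1$ put
\[ \xi=-\frac12\log\Big(1-\frac{|\nabla\phi|^2}{2K}\Big),\qquad \eta=\exp(Av),\qquad \kappa=A\eta\ge A. \]
Maximize $\exp(\xi+\eta)\ip{He}{e}$ over $t\in[0,T]$ and unit vectors $e\in TM$. Suppose that the maximum occurs at time $t_0$ and $e\in T_{z_0}M$. Then $He=\lambda e$, where $\lambda$ is the largest eigenvalue of $H$ there. From now on we compute at $(z_0,t_0)$.

We shall prove that $\lambda\le C\kappa^2K$ for a suitable $A$. So we may assume $t_0>0$ and $\lambda\ge\kappa^2K$. By \eqref{lap}, $|H|\le C\lambda$. Put
\[ \ve=\kappa^2K/\lambda\le1,\qquad a=\|H\|_G/\sqrt K. \]
Since $\|H\|_G^2\ge\sum G_i\ip{He_i}{e}^2=\lambda^2|e|_G^2$, we have
\begin{equation}\label{small}
\lambda|e|_G\le\|H\|_G,\qquad \kappa\sqrt K\,|e|_G\le\ve a.
\end{equation}
As a function of $|\nabla\phi|^2$, the quantity $\xi$ has derivative between $\frac1{4K}$ and $\frac1{2K}$, and its second derivative is twice the square of the first. Hence \eqref{Lgrad} and Lemma~\ref{barrier} give
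\begin{align}
\cL\xi&\ge\tfrac14a^2+2|\nabla\xi|_G^2-C\cF,\label{Lxi}\\
\cL\eta&\ge\delta\kappa\cF+(A-C)\kappa|\nabla v|_G^2-C\ve a^2.\label{Leta}
\end{align}

\medskip
\emph{Step 3. The choice of rotation.}
Decompose
\[ \nabla\eta=\kappa\nabla v=2q+r,\qquad q\perp e,Je,\qquad r\in\operatorname{span}(e,Je). \]
Then $|q|+|r|\le C\kappa\sqrt K$. Since $G$ commutes with $J$, we have $|r|_G=|r||e|_G$. By \eqref{small},
\begin{equation}\label{qr}
|r|_G+|q||e|_G\le C\ve a.
\end{equation}
Define
\[ By=\ip{y}{q}e+\ip{y}{Jq}Je-\ip{y}{e}q-\ip{y}{Je}Jq. \]
This map is complex linear and skew-adjoint, and has operator norm $|q|$. It satisfies
\begin{equation}\label{Bid}
B^Te=q,\qquad \|B\|_G^2=2|q|_G^2+2|q|^2|e|_G^2.
\end{equation}
In particular, $\|B\|_G\le\kappa|\nabla v|_G+C\ve a$ by \eqref{qr}.

The errors below are controlled by
\[ \cE=\cF+\cF^{1/2}\|B\|_G+\lambda^{-1}\|H\|_G^2+\lambda^{-1}|q|\,\|H\|_G\|B\|_G. \]
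We have $\lambda^{-1}\|H\|_G^2\le\ve a^2$ and $\lambda^{-1}|q|\,\|H\|_G\le C\ve a/\kappa$. Therefore
\begin{equation}\label{Eb}
\cE\le C\big(\cF+\kappa\cF^{1/2}|\nabla v|_G+|\nabla v|_G^2+\ve a^2\big).
\end{equation}

\medskip
\emph{Step 4. Differentiating twice.}
Apply Step 1 with these $e$ and $B$. By \eqref{eqs} and concavity,
\begin{equation}\label{conc}
\ip{H_te}{e}\le\dot F(Z'')-\psi''.
\end{equation}
The second derivative of the first term in \eqref{Zs} is $Y''+[W,\widehat B]$, where $W=2Y'+[Y(0),\widehat B]$ is self-adjoint. By \eqref{Yb}, $|W|\le C(\lambda+\kappa K)\le C\lambda$. The Cauchy--Schwarz inequality and \eqref{BB} give
\[ |\dot F([W,\widehat B])|\le2\dot F(W^2)^{1/2}\dot F(\widehat B^*\widehat B)^{1/2}\le C\lambda\cF^{1/2}\|B\|_G. \]
Since $\zeta'=\lambda e$, we get from \eqref{Yb}, \eqref{ellb} and \eqref{small}
\begin{align*}
\dot F(Y'')-\psi''&\le\ip{\beta}{\zeta''}+\lambda^2\ell_{\zeta\zeta}(e,e)+C\lambda\cF\\
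&\le\ip{\beta}{(\nabla_eH)e}+C\|H\|_G^2+C\lambda\cF.
\end{align*}

The second term in \eqref{Zs} contributes to $\dot F(Z'')$ the second derivative of $\sum G_i\ip{H(s)U(s)e_i}{U(s)e_i}$. This equals $\mathcal T+2\sum G_i\ip{He_i}{U''e_i}$, where
\[ \mathcal T=\sum G_i\Big(\ip{(\nabla^2_{e,e}H)e_i}{e_i}+4\ip{(\nabla_eH)e_i}{Se_i}+2\ip{HSe_i}{Se_i}\Big). \]
By \eqref{Uder},
\[ \Big|\sum G_i\ip{He_i}{U''e_i}\Big|\le C\lambda\cF+C\lambda\cF^{1/2}\|B\|_G+|q|\,\|H\|_G\|B\|_G. \]
Thus \eqref{conc} yields
\begin{equation}\label{key}
\mathcal T+\ip{\beta}{(\nabla_eH)e}-\ip{H_te}{e}\ge-C\lambda\cE.
\end{equation}

\medskip
\emph{Step 5. A matching vector field.}
For small $y\in T_{z_0}M$, let $V(\exp_{z_0}y)$ be the Levi-Civita parallel transport of $e+Sy$ along the radial geodesic. Put $w=\ip{HV}{V}$ and $\rho=|V|^2$. At $(z_0,t_0)$ we have $w=\lambda$ and $\rho=1$. Differentiating along radial geodesics gives
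\begin{gather*}
\nabla\rho=2S^Te,\qquad \nabla^2_{e_i,e_i}\rho=2|Se_i|^2,\qquad
\nabla_{e_i}w=\ip{(\nabla_{e_i}H)e}{e}+\lambda\nabla_{e_i}\rho,\\
\nabla^2_{e_i,e_i}w=\ip{(\nabla^2_{e_i,e_i}H)e}{e}+4\ip{(\nabla_{e_i}H)e}{Se_i}+2\ip{HSe_i}{Se_i}.
\end{gather*}
By the Ricci identities,
\[ |(\nabla_{e_i}H)e-(\nabla_eH)e_i|\le C\sqrt K,\qquad
\big|\ip{(\nabla^2_{e_i,e_i}H)e}{e}-\ip{(\nabla^2_{e,e}H)e_i}{e_i}\big|\le C\lambda. \]
Also $\sum G_i|Se_i|\le C\cE$. So $\tr(G\nabla^2w)$ differs from $\mathcal T$ by at most $C\lambda\cE$, and \eqref{key} gives
\begin{equation}\label{Lw}
\lambda^{-1}\cL w\ge\ip{\beta}{\nabla\rho}-C\cE.
\end{equation}

Next, $\|S\|_G^2\le\|B\|_G^2+C\cE$ and $|S^Te|_G^2\ge|q|_G^2-C\cE$. By \eqref{Bid}, the terms in $|q|_G^2$ cancel in the following computation:
\begin{equation}\label{Lrho}
\begin{aligned}
\cL\log\rho&=\ip{\beta}{\nabla\rho}+2\|S\|_G^2-4|S^Te|_G^2\\
&\le\ip{\beta}{\nabla\rho}+4|q|^2|e|_G^2+C\cE.
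\end{aligned}
\end{equation}

\medskip
\emph{Step 6. Conclusion.}
The function $Q=\log w-\log\rho+\xi+\eta$ has a local maximum at $(z_0,t_0)$. From $\nabla Q=0$ and the choice of $B$,
\[ \nabla\log w=2S^Te-\nabla\eta-\nabla\xi=2B_0^Te-r-\nabla\xi. \]
By \eqref{qr}, this implies $|\nabla\log w|_G^2\le2|\nabla\xi|_G^2+C\cF+C\ve a^2$. Combining this with \eqref{Lxi}, \eqref{Leta}, \eqref{qr}, \eqref{Lw} and \eqref{Lrho}, we obtain
\[ 0\ge\cL Q\ge\big(\tfrac14-C\ve\big)a^2+\delta\kappa\cF+(A-C)\kappa|\nabla v|_G^2-C\cE. \]
Insert \eqref{Eb} and use $C\cF^{1/2}|\nabla v|_G\le\frac\delta2\cF+\frac{C^2}{2\delta}|\nabla v|_G^2$. For a constant $C_1\ge1$ independent of $A$, we get
\[ 0\ge\big(\tfrac14-C_1\ve\big)a^2+\big(\tfrac\delta2\kappa-C_1\big)\cF+(A-C_1)\kappa|\nabla v|_G^2. \]

Take $A=C_1+2C_1/\delta$. The second term is then positive and the third is nonnegative. Hence $\ve>1/(4C_1)$, that is, $\lambda<4C_1\kappa^2K$. The nonnegative functions $\xi$, $\eta$ and $\kappa$ are bounded in terms of $A$ and $M_0$. So $H\le CK\,\Id$ on $M\times[0,T]$, and \eqref{lap} gives the lower bound.
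\end{proof}

\section{Gradient estimates and long time existence}\label{G}

We use the blow-up method of \cite{DK} and the following Liouville theorem. See \cite{FMW} for a recent generalization.

\begin{theorem}[{\cite[Theorem 20]{Sz}}]\label{liou}
Let $\Gamma'\subsetneq\R^n$ be an open symmetric convex cone containing the positive orthant. Let $u$ be a bounded Lipschitz function on $\C^n$. Suppose that, for every $C^2$ function $h$, the eigenvalue vector of $(h_{i\bar j})$ lies in $\overline{\Gamma'}$ at local maxima of $u-h$, and outside $\Gamma'$ at local minima of $u-h$. Then $u$ is constant.
\end{theorem}

\begin{theorem}\label{C1}
Let $\phi$ be a smooth admissible solution of \eqref{flow} on $M\times[0,T)$, where $T\le\infty$. Suppose that there is a bounded barrier on $M\times[0,T)$. Then $\Lambda(Z[\phi])$ stays in a compact subset of $\Gamma$, and every derivative of $\phi$ of positive order is bounded on $M\times[0,T)$.
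\end{theorem}

\begin{proof}
After adding a constant to $\mu$, we may assume $0\le v\le M_0$. Suppose that $\nabla\phi$ is unbounded. Choose $(z_j,t_j)$ such that
\[ L_j:=|\nabla\phi(z_j,t_j)|=\max_{M\times[0,t_j]}|\nabla\phi|\to\infty,\qquad z_j\to z_\infty. \]
In holomorphic coordinates in which $\omega(z_\infty)$ is standard, put
\[ u_j(z)=\phi(z_j+z/L_j,t_j)-\mu(t_j). \]
By Theorem~\ref{C2}, these functions are uniformly bounded in $C^2$ on balls that exhaust $\C^n$. A subsequence converges in $C^1_{\rm loc}$ to a bounded Lipschitz function $u$ with $du(0)\ne0$. Let $\nabla_0$ be the flat connection. In a smooth unitary frame, \eqref{ZY} and \eqref{growth} give
\begin{equation}\label{resc}
L_j^{-2}Z[\phi](z_j+z/L_j,t_j)=\cD(\nabla_0^2u_j(z))+o(1)
\end{equation}
locally uniformly in $z$.

The cone
\[ \Gamma'=\Big\{\lambda\in\R^n:\Big(\sum_{i\in I}\lambda_i\Big)_{|I|=p}\in\Gamma\Big\} \]
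satisfies the assumptions of Theorem~\ref{liou}. The eigenvalue vector of $(h_{i\bar j})$ lies in $\Gamma'$ exactly when $\cD(\nabla_0^2h)\in\cA$, and likewise for the closures.

Let $u-h$ have a local extremum at $y$. After changing $h$ by $\pm|z-y|^4$, we may assume that $u_j-h$ has an extremum of the same type at points $y_j\to y$. At a maximum, \eqref{resc} and admissibility give $\cD(\nabla_0^2h(y))\in\overline\cA$. At a minimum, suppose that $\cD(\nabla_0^2h(y))\in\cA$. By \eqref{resc}, there is $\ve>0$ such that $Z[\phi]-\ve L_j^2\,\Id\in\cA$ at the corresponding points for large $j$. Lemma~\ref{mono} and \eqref{phit} give
\[ f(\ve L_j^2\one)\le F(Z[\phi])\le h_1+\max_{|\zeta|\le L_j}\psi, \]
which contradicts \eqref{H2}. So Theorem~\ref{liou} applies and $u$ is constant, contradicting $du(0)\neq0$.

Hence $\nabla\phi$ is bounded, and so is $\nabla^2\phi$ by Theorem~\ref{C2}. By \eqref{phit} and \eqref{H1}, $\Lambda(Z[\phi])$ stays in a compact subset of $\Gamma$.

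The rest is standard. In local unitary frames, $Z[\phi]$ stays in a compact set $\cA_0\subset\cA$. Replace $F$ by
\[ Z\mapsto\min_{W\in\cA_0}\big(F(W)+dF_W(Z-W)\big), \]
which agrees with $F$ on $\cA_0$. By \eqref{Ge}, the resulting equation is concave in the real Hessian and uniformly parabolic. The bounds on $\phi_t$ and $\nabla^2\phi$ make $\nabla\phi$ Lipschitz in $z$ and $\frac12$-H\"older in $t$. We may therefore treat the gradient terms as H\"older coefficients. The Evans--Krylov theorem for such equations \cite{Wang} gives uniform H\"older bounds on $\nabla^2\phi$ and $\phi_t$. Schauder estimates \cite{Lie} then bound all higher derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $[0,T)$ be the maximal interval of existence and suppose that $T<\infty$. By \eqref{Ge}, $F(Z+sP_e)$ is strictly increasing in $s$. So $\phi_0$ is a subsolution at level $h_0$. The barrier $\phi_0-\phi+h_0t$ is bounded by \eqref{phit}. By Theorem~\ref{C1}, $\phi$ has a smooth admissible limit as $t\to T$, so it extends beyond $T$. Hence $T=\infty$.

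Let $\tilde\phi$ be another admissible solution of the differential equation in \eqref{flow}. At a spatial maximum of $\phi-\tilde\phi$ the gradients agree and $Z[\phi]\le Z[\tilde\phi]$, so $\phi_t\le\tilde\phi_t$. It follows that
\begin{equation}\label{comp}
\max_M(\phi-\tilde\phi)\ \text{is nonincreasing in }t.
\end{equation}
This proves uniqueness.
\end{proof}

\section{Oscillation estimate and convergence of the solution}\label{H}

For convergence we need a barrier that is bounded for all time. The next lemma follows the method of \cite{Bl,Sz}.

\begin{lemma}\label{C0}
If $\ul u$ is a subsolution at level $h_1$, then $\osc_M(\phi(\cdot,t)-\ul u)\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix $t$ and put $w=\phi-\ul u-\max_M(\phi-\ul u)$. By \eqref{lap}, the function $-w\ge0$ satisfies $\Delta(-w)+\ip{y}{\nabla(-w)}\le C$ for a uniformly bounded measurable vector field $y$. It vanishes somewhere. The weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls, gives
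\begin{equation}\label{Lr}
\int_M|w|^\theta\,\omega^n\le C\quad\text{for a fixed }\theta>0.
\end{equation}

Take a coordinate unit ball centered at a minimum point of $w$, and put $\tilde w=w+\ve|z|^2$. Let $\mathcal P$ be the set of points of the ball at which $|D\tilde w|\le\ve/2$ and the tangent plane lies below $\tilde w$ on the whole ball. The Alexandrov--Bakelman--Pucci estimate, in the form of \cite[Section 3]{Sz}, states that
\begin{equation}\label{abp}
c_n\ve^{2n}\le\int_{\mathcal P}\det D^2\tilde w.
\end{equation}

On $\mathcal P$ we have $|\nabla w|\le C\ve$ and $\nabla^2w\ge-C\ve\,\Id$. Let $\lambda$ be the largest eigenvalue of $\nabla^2w$, with unit eigenvector $e$. By \eqref{ZY} and \eqref{D},
\[ Z[\phi]\ge\ul Z-C\ve\,\Id+\frac{\lambda}{2p}P_e,\qquad \psi[\phi]\le\psi[\ul u]+C\ve. \]
Fix $\ve$ with $C\ve<\delta$. If $\lambda\ge2pR$, then \eqref{sub2} gives $\phi_t>h_1$, contrary to \eqref{phit}. So $D^2\tilde w$ is bounded on $\mathcal P$, and \eqref{abp} bounds the measure of $\mathcal P$ from below. On $\mathcal P$ we also have $w\le\min w+\ve/2$. Now \eqref{Lr} bounds $|\min w|$.
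\end{proof}

\begin{lemma}\label{conv}
If there is a bounded barrier on $M\times[0,\infty)$, then for some $b$ the function $\phi-bt$ converges exponentially in $C^\infty(M)$ to an admissible solution of \eqref{ell}.
\end{lemma}

\begin{proof}
We use the iteration of \cite{Cao,Gill,GG}. By Theorem~\ref{C1}, $\cL$ is uniformly parabolic with bounded coefficients. The Krylov--Safonov Harnack inequality \cite[Chapter VII]{Lie} gives a constant $C>1$, independent of $j$, such that
\[ \max_Mu(\cdot,j+\tfrac12)\le C\min_Mu(\cdot,j+1) \]
for every nonnegative solution of $\cL u=0$ on $M\times[j,\infty)$. Apply this to $\max_M\phi_t(\cdot,j)-\phi_t$ and to $\phi_t-\min_M\phi_t(\cdot,j)$, and add the results. With $o_j=\osc_M\phi_t(\cdot,j)$, we get $o_j\le C(o_j-o_{j+1})$. So $o_j$ decays exponentially.

The intervals $[\min_M\phi_t,\max_M\phi_t]$ are nested, so they shrink exponentially to a point $b$. Hence $\phi-bt$ converges uniformly at an exponential rate. By Theorem~\ref{C1} and interpolation, the same holds in every $C^l$ norm, and the limit is admissible. It solves \eqref{ell}.
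\end{proof}

\begin{lemma}\label{smp}
Let $\varphi,\tilde\varphi$ be admissible $C^2$ solutions of \eqref{ell} near a point $z$, with constants $b,\tilde b$. If $\varphi-\tilde\varphi$ has a local maximum at $z$, then $b\le\tilde b$. If moreover $b=\tilde b$, then $\varphi-\tilde\varphi$ is constant near $z$. Condition \eqref{R} is not needed here.
\end{lemma}

\begin{proof}
At $z$ the gradients agree and $Z[\varphi]\le Z[\tilde\varphi]$, so $b\le\tilde b$. Since $\cA$ is convex, all convex combinations of $\varphi$ and $\tilde\varphi$ are admissible at $z$, and hence near $z$. If $b=\tilde b$, integrating the linearization along this segment gives a homogeneous linear elliptic equation for $\varphi-\tilde\varphi$ near $z$. Its coefficients are continuous and it has no zero order term. The strong maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b) and (c)]
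Let $(\varphi,b)$ be a smooth admissible solution of \eqref{ell}. By \eqref{Ge}, $\varphi$ is a subsolution at level $b$. The function $\varphi+bt$ solves the flow equation, so the barrier $\varphi-\phi+bt$ is bounded by \eqref{comp}. Lemma~\ref{conv} gives convergence. The uniqueness statements follow from Lemma~\ref{smp} and the connectedness of $M$. This proves (b).

Let $\ul u$ be a subsolution at level $h_1$, and let $\mu(t)$ be the mean of $\phi-\ul u$ over $M$. Then $\mu'\le h_1$, and the barrier $\ul u-\phi+\mu$ is bounded by Lemma~\ref{C0}. Lemma~\ref{conv} gives a solution of \eqref{ell}.

Finally, assume \eqref{U}. Choose $\ve>0$ with $Z[\phi_0]-\ve\,\Id\in\cA$ on $M$. By Lemma~\ref{mono},
\[ F(Z[\phi_0]+sP_e)\ge f(\ve\one+s\one_m)\to\sup_\Gamma f. \]
By \eqref{H2}, $\sup_\Gamma f>\psi[\phi_0]+h_1$. So $\phi_0$ is a subsolution at level $h_1$.
\end{proof}

\section{Nonexistence for general gradient terms}\label{E}

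We prove Theorem~\ref{thm-ex} by constructing a solution which is $C^1$ but not $C^2$, and comparing any classical solution with it.

Let $M=\C^n/(\mathbb Z+\sqrt{-1}\,\mathbb Z)^n$ with $\omega=\sqrt{-1}\sum dz_j\wedge d\bar z_j$. Put $x=\operatorname{Re}z_1\in\R/\mathbb Z$ and $\Sigma=\{x=0\}$. Let $P=P_e$ for $e$ parallel to $\partial_x$. For a function $u=u(x)$,
\begin{equation}\label{1d}
\ddb u\wedge\omega^{p-1}=\frac{u''}{4p}P.
\end{equation}

For $0<c\le1$, the function $s\mapsto F(sP+c(\Id-P))$ has positive derivative by \eqref{f1}. It is at most $f(\one)$ at $s=1$, and by \eqref{U} it tends to $\sup_\Gamma f>f(\one)$. So there is a unique smooth function $s(c)\ge1$ with
\begin{equation}\label{sc}
F\big(s(c)P+c(\Id-P)\big)=f(\one).
\end{equation}
The positive multiples of $\one_m$ lie on $\partial\Gamma$, and $f(\one)>\sup_{\partial\Gamma}f$. Hence $s(c)\to\infty$ as $c\to0$.

Define $y(x)$ for small $|x|$ by
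\[ x=\int_0^{y}\frac{dr}{4p\,(s(r^2)-1)}. \]
This function is odd, continuous and increasing. For $x\ne0$ it is smooth, and
\[ y'=4p\,(s(y^2)-1)\to+\infty\quad\text{as }x\to0. \]
Fix $0<\ve<1/8$ such that $y$ is defined and $|y|<1$ on $[-3\ve,3\ve]$. Choose:
\begin{itemize}
\item a smooth even cutoff $\chi$ on $\R$, nonincreasing in $|x|$, equal to $1$ on $[-\ve,\ve]$ and supported in $(-2\ve,2\ve)$;
\item a smooth function $q$ on $\R/\mathbb Z$ with mean zero and $|q'|<1$, equal to a constant $q_0>0$ on $[-2\ve,2\ve]$;
\item a function $c_*:\R/\mathbb Z\to[0,1]$, smooth and positive away from $0$, equal to $y^2$ on $[-2\ve,2\ve]$.
\end{itemize}
In the following formulas $|x|\le1/2$. Since $\chi y$ is odd, there is a periodic $C^1$ function $u$ with $u'=q+\chi y$. Put
\[ a(x)=s(c_*(x))-\frac{u''(x)}{4p},\qquad
c(x,r)=\chi(2x)(r-q_0)^2+(1-\chi(2x))\,c_*(x). \]
For $0<|x|\le\ve$ we have $a=1$, so $a$ extends smoothly to $0$. For $0<|x|\le2\ve$ we have $u''\le y'$, so $a\ge1$. Elsewhere $u''=q'<1$, so $a>0$. The function $c$ is smooth, $c(x,0)>0$, and $c(x,u'(x))=c_*(x)$.

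For $|\zeta|\le1+\max|\nabla u|$ define
\[ X(z,\zeta)=a(x)P+c\big(x,\ip{\zeta}{\partial_x}\big)(\Id-P). \]
Extend $X$ smoothly so that $X=\Id$ for large $|\zeta|$, and let $\psi\equiv f(\one)$. Then \eqref{growth} holds. The function $\phi_0=0$ is admissible, since $X(z,0)$ is positive definite. Conditions \eqref{H1} and \eqref{H2} hold because $\psi$ is constant and $\sup_{\partial\Gamma}f<f<\sup_\Gamma f$ in $\Gamma$. By \eqref{1d} and \eqref{sc}, $u$ is a smooth admissible solution of \eqref{ell} on $M\setminus\Sigma$ with constant $0$.

Suppose that $(\varphi,b)$ is an admissible $C^2$ solution on $M$. The minimum of $\varphi-u$ is not attained on $\Sigma$, because $u''\to+\infty$ there. So Lemma~\ref{smp} gives $b\ge0$.

The maximum is not attained on $\Sigma$ either. At a maximum point on $\Sigma$ we would have $\nabla\varphi=\nabla u$, and hence $X[\varphi]=P$. Since $u$ does not depend on $z_2,\dots,z_n$, we would also have $(\varphi_{i\bar j})_{i,j\ge2}\le0$. The kernel of $P$ is the $p$-th exterior power of the span of these directions. So the Hermitian form $Z[\varphi]$ would be nonpositive on $\ker P$. Choose $\theta>0$ with $Z[\varphi]-\theta\,\Id\in\cA$. This form is negative definite on $\ker P$, so it is at most $sP$ for large $s$. Then $P\in\cA$, which contradicts $\one_m\notin\Gamma$.

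By Lemma~\ref{smp}, it follows that $b=0$ and that the set where $\varphi-u$ attains its maximum is open. This set is also closed and nonempty, and it does not meet $\Sigma$. That is impossible because $M$ is connected, and Theorem~\ref{thm-ex} is proved.

\end{document}
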